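\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\FW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The mean-field $xy$ model with exponentially correlated noise
has a continuous transition at every correlation time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the mean-field $xy$ model driven by Ornstein--Uhlenbeck noise of
strength $T$ and arbitrary correlation time $\tau$. Earlier work gave approximate
effective equilibrium theories, and the temperature $T_c(\tau)$ at which the
disordered state becomes linearly unstable. We prove that $T_c(\tau)$ is the
transition point of the full nonlinear dynamics. For $T\ge T_c$ the magnetization
relaxes to zero from every initial condition. For $T<T_c$ magnetized steady states
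exist, and near $T_c$ no solution sustains a magnetization of larger order than
$(T_c-T)^{1/2}$. There the magnetized steady state is unique up to rotations, and
we obtain its exact amplitude. These results follow from a new inequality: for
Gaussian noise with nonnegative covariance, the magnetization of a spin in any
time-dependent field is at most its linear response to the modulus of that field.
\end{abstract}
\maketitle

\section{Introduction}

With white noise, the fully connected $xy$ model orders continuously at $T=J/2$.
Its free energy decreases along the dynamics, and this controls the long-time
behavior from any initial condition \cite{GPP}. When the noise has a correlation
time $\tau>0$, detailed balance fails and no such function is known.

Paoluzzi, Marini Bettolo Marconi and Maggi \cite{PMM} treated this problem with the
Unified Colored Noise Approximation (UCNA). For small $\tau$ they obtained a
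Landau--Ginzburg free energy and a continuous transition at $T=J/(2-J\tau)$. This
expression has an unphysical divergence at $J\tau=2$. The approximation was later
extended to oscillators with distributed frequencies \cite{MP}. Bistable mean-field
models have been studied by perturbative and spectral methods \cite{GPV}, and the
two-dimensional $xy$ model by spin-wave theory and simulations \cite{SCM}.

The same equations describe Kuramoto oscillators with drifting frequencies. In that
setting Rougemont and Naef \cite{RN} and T\"onjes \cite{Tonjes} found the exact
threshold of \emph{linear} instability of the disordered state. Simulations are
compatible with an exponent $\beta=1/2$ \cite{RN,MP}. A linear threshold need not
be the transition point, however. Noisy rotators with inertia and distributed
frequencies have a first-order transition, and order survives where disorder is
linearly stable \cite{GCR}. The closest global result is due to Dietert
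\cite{Dietert}. For \emph{quenched} Gaussian frequencies and initial data of finite
energy, he proved that $\int_0^\infty|m|^2dt<\infty$ on the stable side of the
threshold, where $m$ is the order parameter. To our knowledge, neither global
stability up to the threshold nor continuity of the transition has been
established for $0<\tau<\infty$.

Here we prove both, for every $\tau$. We first show that linear response bounds the
full response of a spin at each instant. From this bound we deduce that the
disordered state attracts every solution for $T\ge T_c(\tau)$, the critical point
included. We then obtain the exact, convergent counterpart of the Landau expansion
of Ref.~\cite{PMM}. Finally, we extend the high-temperature result to finite
lattices with large coordination number. The longer proofs are in the Appendices.

\section{The Model}

The spins $\mathbf s_i=(\cos\theta_i,\sin\theta_i)$, $i=1,\dots,N$, obey
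\begin{equation}\label{lattice}
\dot\theta_i=\sum_jJ_{ij}\sin(\theta_j-\theta_i)+\psi_i,\qquad
\tau\dot\psi_i=-\psi_i+\sqrt T\,\eta_i ,
\end{equation}
with Gaussian white noises $\av{\eta_i(t)\eta_j(s)}=2\delta_{ij}\delta(t-s)$. These
are Eqs.~(4) of Ref.~\cite{PMM}. The stationary covariance of $\psi_i$ is
$(T/\tau)e^{-|t-s|/\tau}$.

In terms of $z=e^{i\theta}$, a spin in a complex field $h(t)$ satisfies
\begin{equation}\label{riccati}
\dot z=i\psi z+\tfrac12\left(h-h^*z^2\right).
\end{equation}
For $J_{ij}=J/N$ with $J>0$, the limit $N\to\infty$ is Eq.~(\ref{riccati}) with the
self-consistency condition \cite{Sznitman}
\begin{equation}\label{mf}
h(t)=Jm(t),\qquad m(t)=\av{z(t)} .
\end{equation}
We allow any initial law of $(\theta,\psi)$ with $\av{|\psi(0)|}<\infty$,
independent of $\eta$. It may be singular or fully magnetized.

For stationary noise, the autocorrelation and the static susceptibility of a free
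spin are
\begin{equation}\label{Cchi}
C(t)=\exp\left\{-T\left[t-\tau(1-e^{-t/\tau})\right]\right\},\qquad
\chi=\frac12\int_0^\infty C(t)\,dt=\frac{\tau}{2}\,e^aa^{-a}\gamma(a,a).
\end{equation}
Here $a=T\tau$ and $\gamma$ is the lower incomplete gamma function. Note that
$e^{-Tt}\le C(t)\le e^ae^{-Tt}$. The susceptibility decreases strictly from
$\infty$ to $0$ as $T$ grows, and it increases strictly with $\tau$. Hence
\begin{equation}\label{Tc}
J\chi(T_c,\tau)=1
\end{equation}
defines a strictly increasing function $T_c(\tau)$. This is the linear threshold of
Refs.~\cite{RN,Tonjes}. We have $2T\chi=1+a-a^2/2+O(a^3)$ for small $a$ and
$\chi^2\sim\pi\tau/(8T)$ for large $a$, so that
\begin{equation}\label{asym}
T_c=\frac J2\left[1+\frac{J\tau}{2}+\frac{(J\tau)^2}{8}+O(\tau^3)\right]
\quad(\tau\to0),\qquad T_c\sim\frac{\pi}{8}J^2\tau\quad(\tau\to\infty).
\end{equation}
The UCNA line agrees with Eq.~(\ref{asym}) to first order in $\tau$.

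\section{Linear response as an upper bound}

Equation (\ref{riccati}) preserves the open unit disk. We denote a solution inside
the disk by $\alpha(t)$, as in the construction of Ott and Antonsen \cite{OA}.

\begin{theorem}\label{thm1}
Let $\psi$ be a real Gaussian process on $[0,t]$ with continuous paths, arbitrary
mean, centered part $\tilde\psi$, and covariance $R(s,s')\ge0$. Set
\[
C(t,s)=\exp\Big[-\tfrac12\mathrm{Var}\int_s^t\psi(r)\,dr\Big],
\]
and take $\kappa>0$ with $\kappa^2\ge R(t,t)+[\int_0^tR(t,s)ds]^2$. Let $h$ be
continuous and deterministic. Let $\alpha$ solve Eq.~(\ref{riccati}) from a
deterministic point $\alpha_0$ with $|\alpha_0|<1$, and put
$A=[-\ln(1-|\alpha_0|^2)]^{1/2}$. Then
\begin{equation}\label{main}
\left[\sum_{n\ge1}\frac1n\max\left\{|\av{\alpha(t)^n}|^2,
\frac{|\av{\tilde\psi(t)\alpha(t)^n}|^2}{\kappa^2}\right\}\right]^{1/2}
\le A\,C(t,0)+\frac12\int_0^tC(t,s)\,|h(s)|\,ds .
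\end{equation}
\end{theorem}

To see what this says, take $\alpha_0=0$. The flow of Eq.~(\ref{riccati}) is
holomorphic in the initial point, so $\alpha(t)$ is the average of $z(t)$ over a
uniform initial angle. For an initially disordered spin we therefore have
\begin{equation}\label{simple}
|\av{z(t)}|\le\frac12\int_0^tC(t,s)\,|h(s)|\,ds
\end{equation}
in a field of any strength. For centered noise the right-hand side is the linear
response to $|h|$, so the kernel cannot be reduced.

The proof is in Appendix~\ref{appA}. From Dietert \cite{Dietert} we borrow two
ideas: the factors $1/n$ make the coupling between harmonics skew-Hermitian, and a
monotone weight turns transport into dissipation. The new step is to work with the
Fourier--Wiener transform \cite{CM} of the whole noise history, and to build the
weight from the linear response itself.

The theorem also controls a spin on the circle with an arbitrary initial law. For
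the noise of Eq.~(\ref{lattice}), let $\tilde\psi(t)=\psi(t)-\psi(0)e^{-t/\tau}$
and $\kappa^2=T/\tau+T^2$, and define
\[
c_n=\av{z^n},\qquad d_n=\av{\tilde\psi z^n},\qquad
\mathcal N_K^2=\sum_{n=1}^K\frac1n\max\left\{|c_n|^2,|d_n|^2/\kappa^2\right\}.
\]

\begin{corollary}\label{cor}
For every initial law, every $K\ge1$, and every continuous deterministic field with
$|h|\le J$,
\begin{equation}\label{renewal}
\mathcal N_K(t)\le\left[K+e^{3a/2}\sqrt{(J+T)t}\,\right]e^{-Tt}
+\frac12\int_0^tC(t-s)\,p(s)\,|h(s)|\,ds ,
\end{equation}
where $p(s)=\exp(\frac a2e^{-2s/\tau})$ decreases to $1$.
\end{corollary}

This is proved in Appendix~\ref{appB}.

\section{Mean-field transition and Landau expansion}

\begin{theorem}\label{thm2}
Fix $J,\tau>0$, and let $\eps=J\chi-1$, which has the sign of $T_c-T$. The
solutions of Eqs.~(\ref{riccati}) and (\ref{mf}) have the following properties.

(a) For $T>T_c$, define $\lambda_*\in(0,T)$ by
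$\frac J2\int_0^\infty e^{\lambda_*t}C(t)dt=1$. For each $0<\lambda<\lambda_*$
there is a constant $c_\lambda$, independent of the initial law, such that
\begin{equation}\label{decay}
|m(t)|\le c_\lambda e^{-\lambda t}.
\end{equation}

(b) There is a constant $c=c(J,\tau)$ such that, for every $T\le T_c$ and every
initial law,
\begin{equation}\label{sqrt}
\limsup_{t\to\infty}|m(t)|\le c\sqrt\eps .
\end{equation}
In particular $m(t)\to0$ at $T=T_c$.

(c) A steady state with $m\ne0$ exists if and only if $T<T_c$. For $T$ below and
sufficiently close to $T_c$, it is unique up to rotations and
\begin{equation}\label{amplitude}
|m|^2=\frac{\eps}{J^3\chi_3}+O(\eps^2),
\end{equation}
where
\begin{equation}\label{chi3}
\chi_3=\frac14\int_{[0,\infty)^3}
\frac{C(t_2)\,C(t_1+t_2)\,C(t_2+t_3)\,C(t_1+t_2+t_3)}{C(t_1)\,C(t_3)}
\,dt_1dt_2dt_3\in(0,\infty).
\end{equation}
\end{theorem}

The number $\lambda_*$ is the decay rate of the linearized dynamics, so the
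nonlinearity does not lower the relaxation rate. Once $m(t)\to0$,
Eq.~(\ref{renewal}) gives $c_n(t)\to0$ for every $n\ge1$. Thus for $T\ge T_c$ the
angular distribution always becomes uniform. This excludes metastable order, as
well as rotating or oscillating states, throughout the disordered phase.

To prove (a), choose $s_0$ so large that
\[
\rho\equiv p(s_0)\,\frac J2\int_0^\infty e^{\lambda t}C(t)\,dt<1 .
\]
Use Eq.~(\ref{renewal}) with $K=1$, $|m|\le\mathcal N_1$ and $h=Jm$. The first term
and the part $s<s_0$ of the integral are together at most $c'e^{-\lambda t}$, with
$c'$ independent of the initial law. The finite quantity
$X(t)=\sup_{s\le t}e^{\lambda s}|m(s)|$ then satisfies $X\le c'+\rho X$. This gives
Eq.~(\ref{decay}) with $c_\lambda=c'/(1-\rho)$.

Part (b) is proved in Appendix~\ref{appC}. The idea is that near $T_c$ a lasting
magnetization almost saturates Eq.~(\ref{renewal}) by itself, so the higher
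harmonics must be small. The dynamics, however, feeds the second harmonic at the
rate $Jm^2$.

Part (c) is proved in Appendix~\ref{appD}. There we show that the stationary
magnetization in a constant real field has the convergent expansion
\begin{equation}\label{series}
F(h)=\sum_{k\ge0}(-1)^k\chi_{2k+1}h^{2k+1},\qquad
0<\chi_{2k+1}\le4^k\chi^{2k+1},\qquad |h|<\frac1{2\chi},
\end{equation}
with $\chi_1=\chi$ and explicit coefficients. The equation $m=F(Jm)$ is the exact
form of the Landau equation of state. Since $\partial_T\chi<0$,
Eq.~(\ref{amplitude}) gives $\beta=1/2$ for every $\tau$. The amplitude depends on
$\tau$. On the critical line, $1/(J^3\chi_3)=\chi^3/\chi_3$ tends to $2$ as
$\tau\to0$, where $C$ becomes exponential. It tends to $\pi$ as $\tau\to\infty$,
where $C$ becomes Gaussian.

\section{Lattices with large coordination number}

We now return to Eq.~(\ref{lattice}) at finite $N$. Consider any real couplings
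such that, for all $i$ and some $q\ge1$,
\begin{equation}\label{couplings}
\sum_j|J_{ij}|\le J,\qquad \sum_jJ_{ij}^2\le J^2/q .
\end{equation}
For example, each spin may be coupled to $q$ others with strength $J/q$. This
covers the fully connected lattice, the hypercubic lattice ($q=2d$), and
two-dimensional lattices with a large interaction range.

\begin{theorem}\label{thm3}
Let $T>T_c(\tau)$ and $0<\lambda<\lambda_*$. There is a constant
$c=c(J,T,\tau,\lambda)$ such that, for all $N$, all couplings obeying
Eq.~(\ref{couplings}), all initial conditions, all $i\ne j$ and all $t\ge0$,
\begin{equation}\label{finite}
|\av{\mathbf s_i(t)\cdot\mathbf s_j(t)}|
\le c\left[e^{-2\lambda t}+q^{-\lambda/(2J+2\lambda)}\right].
\end{equation}
In a steady state the first term can be dropped.
\end{theorem}

The proof combines Corollary~\ref{cor} with the standard coupling of
Ref.~\cite{Sznitman}. It suffices to treat deterministic initial conditions. Let
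$\hat z_i=e^{i\hat\theta_i}$ have the same initial value and noise as $z_i$, but
evolve in the deterministic field $\hat h_i=\sum_jJ_{ij}\av{\hat z_j}$. These spins
are independent. The proof of Theorem~\ref{thm2}(a) applies to
$\max_i|\av{\hat z_i}|$ and bounds it by $c_\lambda e^{-\lambda t}$.

By independence, $\av{|\sum_jJ_{ij}\hat z_j-\hat h_i|}\le Jq^{-1/2}$. Hence
$D(t)=\max_i\av{|\theta_i-\hat\theta_i|}$ satisfies
$D(t)\le\int_0^t(2JD+Jq^{-1/2})ds$, so $2D\le q^{-1/2}e^{2Jt}$. It follows that
\[
|\av{z_iz_j^*}|\le c_\lambda^2e^{-2\lambda t}+q^{-1/2}e^{2Jt}.
\]
This proves Eq.~(\ref{finite}) for $t\le t_*=\ln q/[4(J+\lambda)]$. At $t_*$ the
two terms in Eq.~(\ref{finite}) are equal. For $t>t_*$, condition on the state at
time $t-t_*$ and apply the bound at $t_*$, which is uniform in that state.

\section{Summary and Discussion}

For every correlation time, the mean-field $xy$ model has a continuous transition
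at the temperature defined by $J\chi=1$. The scenario that UCNA predicts at small
$\tau$ \cite{PMM}, with $\beta=1/2$ and a critical temperature raised by memory,
therefore holds exactly for all $\tau$. The formula for $T_c$ was known as a linear
threshold \cite{RN,Tonjes}. What is new is the control of all solutions on both
sides of it, the exact nonlinear coefficients, and the inequality (\ref{main}).

Theorem~\ref{thm1} does not use the Markov property. Take any nonzero centered
stationary Gaussian noise with continuous paths and $R\ge0$, independent of
$\theta(0)$. Then $-\ln C$ is convex and increasing, so
$C(t)\le\mathrm{const}\times e^{-\nu t}$ for some $\nu>0$. The argument of
Appendix~\ref{appB} applies to the $c_n$, with $\nu$ in place of $T$ and $p=1$.
Thus $m(t)$ again decays exponentially whenever $J\chi<1$. This includes noises
with several time scales or with power-law memory.

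We have not proved uniqueness of the magnetized steady state far below $T_c$, nor
its dynamical stability. Theorem~\ref{thm3} is informative only for large $q$, and
it does not address the topological transition of the nearest-neighbor model in two
dimensions.

\appendix

\section{Proof of the response bound}\label{appA}

Multiplying $\alpha$ and $h$ by $\exp(-i\int_0^s\av\psi)$ removes the mean of the
noise and changes none of the moduli in Eq.~(\ref{main}). We may therefore assume
$\psi=\tilde\psi$. We write $B$ for the right-hand side of Eq.~(\ref{main}). Since
\[
\frac{d}{ds}(1-|\alpha|^2)=-\mathrm{Re}(h^*\alpha)\,(1-|\alpha|^2),
\]
there is a deterministic $r_*<1$ with $|\alpha(s)|\le r_*$ on $[0,t]$.

\subsection{Fourier--Wiener transform}

Let $\mathcal G$ be the closed real linear span of the variables $\psi(s)$, and let
$L^2$ be the space of complex square-integrable functionals of $\psi$. We use two
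standard facts \cite{Janson}. First, each of the families $\{e^{i\xi}\}$ and
$\{e^\xi\}$, $\xi\in\mathcal G$, spans a dense subspace of $L^2$. Second, for
$\zeta\in\mathcal G$, let $S_\zeta X$ be the functional $X$ evaluated on the
shifted path $\psi(\cdot)+\av{\psi(\cdot)\zeta}$. Then the Cameron--Martin formula
reads $\av{S_\zeta X}=\av{e^{\zeta-\av{\zeta^2}/2}X}$.

Put $g_\xi=\exp(\xi-\av{\xi^2})$. Then
\[
\av{g_\xi g_\zeta}=e^{-\av{(\xi-\zeta)^2}/2}=\av{e^{i\xi}e^{-i\zeta}} ,
\]
so $\FW e^{i\xi}=g_\xi$ defines a unitary operator $\FW$ on $L^2$. It satisfies
$\FW(e^{i\zeta}Y)=g_\zeta\,S_{-2\zeta}\FW Y$, because both sides are isometries in
$Y$ and they agree on $Y=e^{i\xi}$. Since $g_\zeta^2$ is the Cameron--Martin density
of $S_{2\zeta}$, every bounded functional $w$ obeys
\begin{equation}\label{shift}
\av{w\,|\FW(e^{i\zeta}Y)|^2}=\av{(S_{2\zeta}w)\,|\FW Y|^2}.
\end{equation}

Let $\phi_s=\int_0^s\psi$, and define
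\[
G_s=g_{-\phi_s},\qquad Y_n(s)=e^{-i\phi_s}\alpha(s)^n,\qquad f_n(s)=\FW Y_n(s).
\]
Then $f_0(s)=G_s>0$, $G_0=1$, $\av{G_tG_s}=C(t,s)$ and
$\av{|f_n|^2}\le r_*^{2n}$. For $n\ge1$, Eq.~(\ref{riccati}) gives
\begin{equation}\label{Yn}
\dot Y_n=i(n-1)\psi Y_n+\frac n2\left(hY_{n-1}-h^*Y_{n+1}\right).
\end{equation}
This holds pathwise, and also in $L^2$ because $\sup_{[0,t]}|\psi|$ is square
integrable.

\subsection{Weighted energy}

Fix $\delta>0$. For $0\le s\le t$ set
\begin{equation}\label{weight}
u_s=A+\delta G_t+\frac12\int_0^s|h(r)|G_r\,dr,\qquad
w_s=\frac{G_t}{u_s},\qquad P_n(s)=\av{w_s|f_n(s)|^2}.
\end{equation}
We have $0<w_s\le1/\delta$, and each $P_n$ is continuous. The weight is monotone in
two ways.

(i) It is nonincreasing in $s$, with $\partial_sw_s=-|h(s)|G_tG_s/(2u_s^2)$.

(ii) It is a nonincreasing functional of the path $\psi$. Indeed, $1/w_s$ is a
combination, with nonnegative deterministic coefficients, of the ratios
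$G_r/G_t\propto\exp\int_r^t\psi$ with $r\le t$.

Take $s<t$, a small step $\ell>0$, and $\zeta=(n-1)\ell\,\psi(s)$. By
Eq.~(\ref{Yn}),
\[
Y_n(s+\ell)=e^{i\zeta}\left[Y_n+\frac{n\ell}{2}(hY_{n-1}-h^*Y_{n+1})\right]+o(\ell)
\quad\text{in }L^2,
\]
where the bracket is evaluated at time $s$. The shift $S_{2\zeta}$ adds
$2(n-1)\ell R(\cdot,s)\ge0$ to the path. By (ii),
$S_{2\zeta}w_{s+\ell}\le w_{s+\ell}$. Equation (\ref{shift}) and the boundedness of
$w$ then give
\begin{equation}\label{step}
P_n(s+\ell)-P_n(s)\le\av{(w_{s+\ell}-w_s)|f_n|^2}
+n\ell\,\mathrm{Re}\av{w_sf_n^*(hf_{n-1}-h^*f_{n+1})}+o(\ell).
\end{equation}

Divide by $n\ell$ and sum over $n=1,\dots,K$. The terms containing $h$ telescope to
\[
\mathrm{Re}\av{w_shf_0f_1^*}-\mathrm{Re}\av{w_shf_Kf_{K+1}^*}
\le|h|\av{G_tG_s\,x}+|h|\,r_*^{2K+1}/\delta,\qquad x\equiv|f_1(s)|/u_s .
\]
By (i), the first term on the right of Eq.~(\ref{step}) is nonpositive. We discard
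it for $n\ge2$. For $n=1$, Fatou's lemma gives
\[
\limsup_{\ell\downarrow0}\ \ell^{-1}\av{(w_{s+\ell}-w_s)|f_1|^2}
\le-\tfrac12|h|\av{G_tG_s\,x^2}.
\]
Since $x-x^2/2\le1/2$, the upper right derivative of $\sum_{n\le K}P_n/n$ is at most
\[
\tfrac12|h(s)|\,C(t,s)+|h(s)|\,r_*^{2K+1}/\delta .
\]
At $s=0$ we have $f_n=\alpha_0^n$, so
$\sum_nP_n(0)/n=A^2\av{w_0}\le A\av{G_t}=A\,C(t,0)$. Integrating in $s$ and letting
$K\to\infty$, we obtain
\begin{equation}\label{energy}
\sum_{n\ge1}P_n(t)/n\le B .
\end{equation}

\subsection{From the energy to the moments}

Unitarity gives $\av{\alpha(t)^n}=\av{f_n(t)G_t}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs1}
|\av{\alpha(t)^n}|^2\le P_n(t)\av{G_tu_t}=P_n(t)(B+\delta).
\end{equation}
Next, differentiate $\FW e^{i(k\psi(t)-\phi_t)}=g_{k\psi(t)-\phi_t}$ at $k=0$. This
gives $\FW(i\psi(t)e^{-i\phi_t})=VG_t$ with $V=\psi(t)+2\av{\psi(t)\phi_t}$. Hence
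\[
|\av{\psi(t)\alpha(t)^n}|^2=|\av{f_n(t)VG_t}|^2\le P_n(t)\av{V^2G_tu_t}.
\]
For $r\le t$, under the probability density $G_tG_r/C(t,r)$, the variable $V$ is
Gaussian with variance $R(t,t)$ and mean $\int_r^tR(t,s)ds$. Thus
$\av{V^2G_tG_r}\le\kappa^2C(t,r)$, and
\begin{equation}\label{cs2}
|\av{\psi(t)\alpha(t)^n}|^2\le\kappa^2P_n(t)(B+\delta).
\end{equation}
By Eqs.~(\ref{energy})--(\ref{cs2}), the sum in Eq.~(\ref{main}) is at most
$B(B+\delta)$. Letting $\delta\to0$ proves Theorem~\ref{thm1}.

\section{From the disk to the circle}\label{appB}

Fix $t>0$ and condition on $(\theta(0),\psi(0))$. The noise is then Gaussian, with
centered part $\tilde\psi$ and covariance
\[
R(s,s')=\frac T\tau\left(e^{-|s-s'|/\tau}-e^{-(s+s')/\tau}\right)\ge0 .
\]
We have $R(t,t)\le T/\tau$ and $\int_0^tR(t,s)ds\le T$, so $\kappa^2=T/\tau+T^2$ is
admissible. Moreover,
\[
C(t,s)=C(t-s)\exp\left[\tfrac a2(e^{-s/\tau}-e^{-t/\tau})^2\right]\le C(t-s)\,p(s).
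\]
In particular $C(t,0)\le e^{3a/2}e^{-Tt}$.

Choose $\alpha_0=(1-e^{-(J+T)t})\,z(0)$, so that $A^2\le(J+T)t$. The difference of
the two solutions obeys
\[
\frac{d}{ds}(z-\alpha)=\left[i\psi-\tfrac12h^*(z+\alpha)\right](z-\alpha).
\]
Therefore $|z(t)-\alpha(t)|\le e^{-Tt}$ and $|z(t)^n-\alpha(t)^n|\le ne^{-Tt}$.

The quantity $\mathcal N_K$ is a norm of the vector $(c_n,d_n)_{n\le K}$. Replacing
$z$ by $\alpha$ changes it by at most $(\sum_{n\le K}n)^{1/2}e^{-Tt}\le Ke^{-Tt}$.
Theorem~\ref{thm1} now gives Eq.~(\ref{renewal}) for the conditional averages. The
bound does not depend on the initial point, so the triangle inequality extends it
to any initial law.

\section{Magnetization at and below the critical point}\label{appC}

Let $M=\limsup_{t\to\infty}|m(t)|\le1$. We may assume $M>0$ and $0\le\eps\le1$.
Below, $c$ denotes constants that depend only on $J$ and $\tau$. This is possible
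because $\kappa$ and $1/C(\tau)$ are bounded for $T\le T_c$.

Choose $t_j\to\infty$ with $|m(t_j)|\to M$, and let $I=[t_j-\tau,t_j]$. The symbol
$o(1)$ refers to $j\to\infty$. Equation (\ref{renewal}) gives, uniformly on $I$,
\begin{equation}\label{C1}
|m|\le M+o(1),\qquad \mathcal N_3\le(1+\eps)M+o(1).
\end{equation}
Now use Eq.~(\ref{renewal}) at $t=t_j$, keeping the contribution of $I$ separate:
\[
M\le(1+\eps)M-\frac J2\int_IC(t_j-s)\,(M-|m(s)|)\,ds+o(1).
\]
On $I$ we have $C(t_j-s)\ge C(\tau)$ and $M-|m|\ge-o(1)$. Hence
\begin{equation}\label{C2}
\int_I\big|M-|m|\big|\,ds\le c\,\eps M+o(1).
\end{equation}
Equations (\ref{C1}) and (\ref{C2}) imply
$\int_I(\mathcal N_3^2-|m|^2)\,ds\le c\,\eps M^2+o(1)$. By the definition of
$\mathcal N_3$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{C3}
\int_I\left(|c_2|+|d_2|+|c_3|\right)ds\le c\sqrt\eps\,M+o(1).
\end{equation}

Since $\av{|\psi-\tilde\psi|}\to0$, the first two moments obey on $I$
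\begin{equation}\label{C4}
\dot m=id_1+\frac J2(m-m^*c_2)+o(1),\qquad
\dot c_2=2id_2+Jm^2-Jm^*c_3+o(1).
\end{equation}
The first equation and Eq.~(\ref{C1}) give $|\dot m|\le cM+o(1)$. Multiply the
second by $v\,(m^*)^2$, where $v(s)=\sin^2[\pi(t_j-s)/\tau]$ vanishes at the ends of
$I$. Integrate over $I$, treating the term $\dot c_2$ by parts. The derivative of
$v\,(m^*)^2$ has modulus at most $cM^2+o(1)$, so Eq.~(\ref{C3}) yields
\[
J\int_Iv\,|m|^4ds\le c\sqrt\eps\,M^3+o(1).
\]
On the other hand, $|m|^4\ge M^4-4M^3(M-|m|)$ by convexity. With Eq.~(\ref{C2}) this
gives
\[
\int_Iv\,|m|^4ds\ge\frac\tau2M^4-c\,\eps M^4-o(1).
\]
Let $j\to\infty$ and divide by $M^3$. We get $M\le c(\sqrt\eps+\eps M)$. Since
$\eps M\le\sqrt\eps$, this proves Eq.~(\ref{sqrt}).

\section{Steady states}\label{appD}

\subsection{A spin in a constant field}

For constant real $h$, the pair $(\theta,\psi)$ is a diffusion with
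$\dot\theta=\psi-h\sin\theta$. The noise field $\partial_\psi$ and its bracket with
the drift, $\partial_\theta-\tau^{-1}\partial_\psi$, span the tangent space. The
process is thus strong Feller by H\"ormander's theorem. It is irreducible, because
any smooth path $\theta(\cdot)$ is realized by $\psi=\dot\theta+h\sin\theta$. An
invariant law exists by tightness. By Doob's theorem \cite{DZ}, a strong Feller
irreducible process has at most one invariant law and converges to it.

Let $F(h)=\av z$ in this law. It is real by the symmetry
$(\theta,\psi)\to(-\theta,-\psi)$. It is continuous in $h$, because the invariant
laws share the same $\psi$ marginal, hence are tight, and their limit points are
invariant. Up to rotations, the steady states of the mean-field model correspond one
to one to the solutions $m\in[0,1]$ of $m=F(Jm)$.

\subsection{Expansion in the field}

Take stationary noise and $\alpha_0=0$, and let $F_t(h)=\av{\alpha(t)}$. This is the
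magnetization obtained from a uniform initial angle, so $F_t(h)\to F(h)$. The
variable $y=\alpha e^{-i\phi}$ obeys $\dot y=\frac h2(e^{-i\phi}-e^{i\phi}y^2)$. The
coefficients are bounded independently of the noise, and $|y|\le1$ for real $h$. By
Gr\"onwall's inequality, $y(t)$ is holomorphic and bounded by $2$ on a deterministic
complex neighborhood of each real $h$. Hence $F_t$ is real analytic on $\mathbb R$.

Its Taylor coefficients at $h=0$ follow by iterating
\[
\alpha(t)^n=\frac{nh}{2}\int_0^te^{in(\phi_t-\phi_s)}
\left[\alpha(s)^{n-1}-\alpha(s)^{n+1}\right]ds,\qquad n\ge1 .
\]
Only odd powers occur. The coefficient of $h^{2k+1}$ is $(-1)^k\chi_{2k+1}(t)$, with
\begin{equation}\label{paths}
\chi_{2k+1}(t)=\sum_{\mathbf n}\int_{t_j\ge0,\ \sum t_j\le t}
\exp\Big[-\frac12\mathrm{Var}\sum_jn_j\Phi_j\Big]\prod_{j=1}^{2k+1}\frac{n_j}{2}\,dt_j .
\end{equation}
Here $\Phi_j$ is the integral of $\psi$ over the $j$th of $2k+1$ consecutive
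intervals of lengths $t_j$. The sum runs over sequences of positive integers with
$n_1=n_{2k+1}=1$ and $|n_{j+1}-n_j|=1$. There are at most $4^k$ of them, and each
has $k$ upward steps, which accounts for the sign.

The $\Phi_j$ are nonnegatively correlated, so the exponential in Eq.~(\ref{paths})
is at most $\prod_jC(t_j)^{n_j^2}$. Stationarity and the triangle inequality give
$\mathrm{Var}\,\phi_{ns}\le n^2\mathrm{Var}\,\phi_s$, that is, $C(s)^{n^2}\le C(ns)$.
Thus $\frac n2\int_0^\infty C(s)^{n^2}ds\le\chi$, and
\[
\chi_{2k+1}(t)\le4^k\chi^{2k+1}\quad\text{for all }t .
\]
The Taylor series therefore converges for $|h|<1/(2\chi)$. By real analyticity it
equals $F_t$ on that whole interval. Letting $t\to\infty$, dominated convergence
gives Eq.~(\ref{series}) with $\chi_{2k+1}=\chi_{2k+1}(\infty)$. The same bounds
show that the coefficients are continuous in $T$.

For $k=1$ the only sequence is $(1,2,1)$. For charges $q_i$ of zero sum at times
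$s_i$, one has $\av{\exp(i\sum_iq_i\phi_{s_i})}=\prod_{i<j}C(|s_i-s_j|)^{-q_iq_j}$.
Taking the charges $(-1,-1,1,1)$ turns Eq.~(\ref{paths}) into Eq.~(\ref{chi3}).

\subsection{Self-consistency}

For $T\ge T_c$, parts (a) and (b) of Theorem~\ref{thm2} exclude a steady state with
$m\ne0$. For $T<T_c$, the continuous function $F(Jm)-m$ is positive for small
$m>0$, because $J\chi>1$. It is nonpositive at $m=1$, so it has a positive root.

By Eq.~(\ref{sqrt}), \emph{every} positive root satisfies $m\le c\sqrt\eps$. For $T$
close to $T_c$, all of them therefore lie in the range of Eq.~(\ref{series}) and
solve
\[
\eps=J^3\chi_3m^2-J^5\chi_5m^4+\cdots .
\]
The derivative of the right-hand side with respect to $m^2$ is $J^3\chi_3+O(m^2)$,
uniformly for $T$ near $T_c$. For small $\eps$ it is positive throughout
$0\le m\le c\sqrt\eps$. The positive root is thus unique and satisfies
Eq.~(\ref{amplitude}). This completes the proof of Theorem~\ref{thm2}.

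\end{document}
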